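\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Sbar}{\overline{S}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\head}[1]{\par\smallskip\noindent{\bfseries\boldmath #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hfill\rule{2mm}{2.5mm}\par\bigskip}
\newcommand{\Mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
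\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf Random simple closed curves\\ and the Lipschitz metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McMullen and Torkaman used random simple closed geodesics to give a proper
embedding $\sigma$ of Teichm\"uller space into the space of geodesic currents.
We show that $\sigma$ is a real--analytic embedding, and that it preserves the
symmetrized Lipschitz metric to within $2\log(6g-6)$.
The metric estimate comes from a sharp inequality: the mean stretch factor of a random simple
curve is at least $1/(6g-6)$ times the maximum.
We also show that, in contrast to Bonahon's embedding, the pullback of the intersection
form under $\sigma$ is indefinite at some points, in every genus.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

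Fix a closed oriented surface $\Sigma_g$ of genus $g\ge 2$. We write $\cT_g$ for its
Teichm\"uller space, $\cC_g$ for its cone of geodesic currents, and $\ML_g\subset\cC_g$ for its
measured laminations. Both $\cT_g$ and $\ML_g$ have dimension
\[
 n=6g-6 .
\]
The Liouville current $\lambda(X)=L_X$ of $X\in\cT_g$ converts intersection numbers into
hyperbolic lengths: $i(L_X,C)=\ell_X(C)$. Bonahon showed that $\lambda:\cT_g\to\cC_g$ is a
proper embedding \cite{Bo}.

McMullen and Torkaman proved the same for a second map $\sigma:\cT_g\to\cC_g$, built from
simple curves \cite[Theorem 1.1]{MT}. In this paper we give a sharp quantitative form of their
theorem, and study the derivative of $\sigma$.

\head{Mean and maximal stretch.}
Let $dV$ be the Thurston measure on $\ML_g$, and let $B_X=\{\mu\in\ML_g:\ell_X(\mu)\le 1\}$. Put
\[
 S_X=\int_{B_X}\mu\,dV(\mu),\qquad
 \Sbar_X=\frac{S_X}{\Vol(B_X)},\qquad
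 \sigma(X)=\frac{S_X}{i(S_X,S_X)^{1/2}} .
\]
Thus $i(\Sbar_X,L_Y)$ is the mean of $\ell_Y$ over $B_X$. The maximum
\[
 K(X,Y)=\max_{\mu\in B_X}\ell_Y(\mu)
\]
is the least Lipschitz constant of a map $X\to Y$ respecting the markings, and $\log K(X,Y)$ is
Thurston's asymmetric metric \cite{Th}. We will prove:

\begin{theorem}
\label{thm:main}
The map $\sigma:\cT_g\to\cC_g$ is a proper, real--analytic embedding, and for all $X,Y\in\cT_g$,
\begin{equation}
\label{eq:main}
 \frac{1}{6g-5}\,K(X,Y)\;\le\; i(\Sbar_X,L_Y)\;\le\;\frac{6g-6}{6g-5}\,K(X,Y).
\end{equation}
Neither constant can be improved, in any genus.
\end{theorem}
By a real--analytic embedding we mean that $\sigma$ is also analytic as a map into a Banach space of
signed currents, with everywhere injective derivative (\S\ref{sec:an}).
It follows that $i(S_X,S_Y)$ is real--analytic on $\cT_g\times\cT_g$, which answers Question 1 of \cite{MT}.
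The lower bound in (\ref{eq:main}) says that the mean of $\ell_Y/\ell_X$ over $B_X$ is at least $K(X,Y)/n$.

Properness means that $i(\sigma(X),L_Y)\to\infty$ as $X\to\infty$. The next statement gives the exact order
of growth. Here $\sys(X)$ is the length of a shortest closed geodesic, and $\Log x=\max(1,\log x)$.

\begin{cor}
\label{cor:rate}
For all $X,Y\in\cT_g$, with $K=K(X,Y)$ and $s=\sys(X)$, we have
\[
 i(\sigma(X),L_Y)\asymp K\sqrt{s\Log(1/s)} .
\]
In particular there is a $c(Y)>0$ such that
\[
 c(Y)\sqrt{K\Log K}\;\le\; i(\sigma(X),L_Y)\;\ll\; K ,
\]
and both of these rates occur as $X\to\infty$.
\end{cor}
The bound obtained in \cite{MT} is $i(\sigma(X),L_Y)\ge c(Y)\sqrt{\Log(1/s)/s}$. It corresponds to the
inequality $K\ge\sys(Y)/s$.

We can also compare two points in the image of $\sigma$. For filling currents $A$ and $A'$, let
\[
 K(A,A')=\sup_{C\neq 0}\frac{i(A',C)}{i(A,C)},\qquad
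 D(A,A')=\log K(A,A')+\log K(A',A).
\]
The distance $D$ depends only on projective classes (cf.\ \cite{Sa}), and $D(L_X,L_Y)$ is the symmetrized
Lipschitz metric $\log K(X,Y)+\log K(Y,X)$.

\begin{cor}
\label{cor:rough}
For all $X,Y\in\cT_g$,
\[
 \bigl|D(\sigma(X),\sigma(Y))-D(\lambda(X),\lambda(Y))\bigr|\le 2\log(6g-6).
\]
\end{cor}

\head{The intersection form.}
So $\sigma$ and $\lambda$ have the same geometry at large scales. At small scales they differ.
The function $Y\mapsto i(L_X,L_Y)$ attains its minimum exactly at $Y=X$, and its Hessian there is a multiple
of the Weil--Petersson metric \cite{Bo}, \cite{Wo}. The corresponding statements for $\sigma$ are false
(\S\ref{sec:hess}):

\begin{theorem}
\label{thm:hess}
For every $g\ge2$ there is an $X\in\cT_g$ such that the Hessian of $Y\mapsto i(\sigma(X),\sigma(Y))$ at its
critical point $Y=X$ takes both signs. In particular, there are pairs with
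\[
 i(S_X,S_Y)^2<i(S_X,S_X)\,i(S_Y,S_Y).
\]
\end{theorem}

Question 2 of \cite{MT} asks for a metric adapted to $\sigma$. The Hessian does not provide one, but
comparing the currents $S_X$ as measures does. We write $\dot\ell(\mu)$ for the derivative of $\ell_X(\mu)$
along a tangent vector $v$ at $X$.

\begin{theorem}
\label{thm:metric}
The least $c$ such that $S_X\le c\,S_Y$ is $K(X,Y)^{6g-5}$. Moreover
\[
 \|v\|^2=\frac{1}{\Vol(B_X)}\int_{B_X}(\dot\ell/\ell_X)^2\,dV
\]
is a complete, real--analytic, $\Mod_g$--invariant Riemannian metric on $\cT_g$.
\end{theorem}
Up to a constant factor, $\|v\|$ is the $L^2$ norm of the logarithmic derivative of the density of $S_X$;
see equation (\ref{eq:SJ}).

\head{Limits at infinity.}
Both embeddings accumulate on $\proj\ML_g$. In \S\ref{sec:pml} we find all of their joint limits.

\begin{theorem}
\label{thm:pml}
Let $[\mu],[\nu]\in\proj\ML_g$. There is a sequence in $\cT_g$ with $\lambda(X_k)\to[\mu]$ and
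$\sigma(X_k)\to[\nu]$ if and only if $i(\mu,\nu)=0$.
\end{theorem}
Necessity is shown in \cite[\S9]{MT}, as is sufficiency when $\mu$ is a pants decomposition with equal weights
and $\nu$ is supported on it.

\head{Volumes and traces.}
The main step toward Theorem \ref{thm:main} is a volume estimate that holds for every current $C$.
Let
\[
 K_X(C)=\max_{\mu\in B_X} i(\mu,C),
\]
so that $K_X(L_Y)=K(X,Y)$.

\begin{theorem}
\label{thm:vol}
For all $X\in\cT_g$, $C\in\cC_g$ and $0<r<1$,
\[
 \Vol\{\mu\in B_X: i(\mu,C)\ge rK_X(C)\}\;\ge\;(1-r)^{n}\Vol(B_X).
\]
The factor $(1-r)^n$ is best possible for every $r$ and $g$.
\end{theorem}
For a nonnegative linear function on a convex body in $\reals^n$, one proves such a bound by shrinking the
body toward a point where the function is largest. Laminations cannot be added within $\ML_g$, but the trace
functions of multicurves can be multiplied. We replace translation by multiplication in the ring of traces, and
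volume by dimension (\S\ref{sec:tr}, \S\ref{sec:vol}).

The examples for sharpness, and for Theorems \ref{thm:hess} and \ref{thm:pml}, come from surfaces with a short
pants decomposition. In \S\ref{sec:L} we give a formula for lengths on these surfaces that is accurate enough to
be differentiated.

\head{Notation and conventions.}
Constants implied by $O(\cdot)$, $\ll$ and $\asymp$ depend on $g$ alone, unless stated otherwise.
We put $x_+=\max(x,0)$. Multicurves are the points of $\ML_g(\zed)$, including the empty one.
The measure $dV$ is the weak limit, as $T\to\infty$, of $T^{-n}$ times counting measure on $T^{-1}\ML_g(\zed)$.

\head{Questions.}
We leave two problems open.
\begin{enumerate}
\item Is the closure of $\sigma(\cT_g)$ in $\proj\cC_g$ homeomorphic to a closed ball?
\item What is $\inf_{X,Y} i(\sigma(X),\sigma(Y))$? By \S\ref{sec:hess}, it lies strictly between $0$ and $1$.
\end{enumerate}

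\head{Notes and references.}
We use two estimates from \cite{MT}, stated below as (\ref{eq:self}) and (\ref{eq:MTi}).
The algebraic input is due to March\'e and Simon \cite{MS}.
Injectivity of $\sigma$ goes back to Erlandsson and Souto \cite{ES}, and Lemma \ref{lem:order} is a form of their idea of
recovering $B_X$ from the ergodic decomposition of $S_X$.
Lemma \ref{lem:an} follows Kerckhoff's normal families argument \cite{Ke2}.

The model for (\ref{eq:main}) is the Minkowski--Radon bound on the centroid of a convex body.
Lenzhen, Rafi and Tao showed that $K(X,Y)$ is realized, up to an unspecified factor, by a curve in a short marking of
$X$ \cite{LRT}. Kapovich and Lustig compared generic and maximal stretch in the thick part of Outer space \cite{KL}.

\section{Traces}
\label{sec:tr}

Let $N_X(T)$ be the finite set of multicurves with $\ell_X(\mu)\le T$.
This section establishes a discrete form of Theorem \ref{thm:vol}.

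\begin{theorem}
\label{thm:count}
For any current $C$, any multicurve $\delta$ and any $T\ge0$,
\[
 \bigl|\{\mu\in N_X(T+\ell_X(\delta)) : i(\mu,C)\ge i(\delta,C)\}\bigr|\;\ge\;|N_X(T)| .
\]
\end{theorem}

\head{The ring of traces.}
Each closed curve $\gamma$ defines a function $\tr_\gamma$ on the space of representations
$\pi_1(\Sigma_g)\to\mathrm{SL}_2(\cx)$. Let $\cR$ be the $\cx$--algebra generated by these functions.
For a multicurve $\mu=\sum k_j\gamma_j$, let $\tr_\mu=\prod\tr_{\gamma_j}^{k_j}$.
The functions $\tr_\mu$ form a basis for $\cR$ as a vector space \cite{PS}, \cite{CM}.

Let $\supp f\subset\ML_g(\zed)$ be the set of multicurves occurring in the expansion of $f\in\cR$.
For a current $C$, define
\[
 \deg_C(f)=\max\{i(\mu,C):\mu\in\supp f\},\qquad \deg_C(0)=-\infty .
\]
When $C$ is a lamination, this degree is a valuation \cite{MS}:

\begin{theorem}[March\'e--Simon]
\label{thm:MS}
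For every $\nu\in\ML_g$, all $f,f'\in\cR$ and every closed curve $\gamma$,
\[
 \deg_\nu(ff')=\deg_\nu(f)+\deg_\nu(f')\quad\text{and}\quad\deg_\nu(\tr_\gamma)=i(\nu,\gamma).
\]
\end{theorem}
In particular, $\cR$ has no zero divisors. For general currents we have:

\begin{lemma}
\label{lem:deg}
For every $C\in\cC_g$ and all nonzero $f,f'\in\cR$,
\[
 \deg_C(f)\le\deg_C(ff')\le\deg_C(f)+\deg_C(f').
\]
\end{lemma}

\head{Proof.}
Each term is continuous and homogeneous in $C$. Weighted closed curves are dense in $\cC_g$ \cite{Bo}, so we may take $C$
to be a closed curve $\gamma$. By Theorem \ref{thm:MS}, every multicurve $\mu$ satisfies
\[
 i(\mu,\gamma)=\deg_\mu(\tr_\gamma)=\max\{i(\mu,\nu):\nu\in\supp\tr_\gamma\}.
\]
Maximizing over $\mu\in\supp f$ and exchanging the two maxima gives
\[
 \deg_\gamma(f)=\max\{\deg_\nu(f):\nu\in\supp\tr_\gamma\}
\]
for all $f\ne0$. Each $\deg_\nu$ is nonnegative on nonzero elements and additive on products. Both inequalities follow.
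\qed

\head{Proof of Theorem \ref{thm:count}.}
Let $A$ be the set on the left. Suppose $f\neq0$ and $\supp f\subset N_X(T)$.
Lemma \ref{lem:deg}, applied to $L_X$ and to $C$, gives
\[
 \deg_{L_X}(\tr_\delta f)\le T+\ell_X(\delta)\quad\text{and}\quad\deg_C(\tr_\delta f)\ge i(\delta,C).
\]
Hence the support of the product $\tr_\delta f$ meets $A$. So multiplication by $\tr_\delta$, followed by projection to the
coordinates in $A$, is an injective linear map $\cx^{N_X(T)}\to\cx^A$.
\qed

\section{Stretching a random curve}
\label{sec:vol}

We now pass from multicurves to laminations. We prove the inequality in Theorem \ref{thm:vol}, and deduce the following
extension of (\ref{eq:main}). All claims of sharpness are deferred to \S\ref{sec:L}.

\begin{theorem}
\label{thm:mean}
For all $X\in\cT_g$ and $C\in\cC_g$,
\[
 \frac{1}{n+1}K_X(C)\le i(\Sbar_X,C)\le\frac{n}{n+1}K_X(C).
\]
\end{theorem}
A nonzero current crosses some simple closed curve, so this shows in particular that $S_X$ is filling.

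\head{Proof of Theorem \ref{thm:vol}.}
Let $\delta$ be a nonempty multicurve, and put $\kappa=i(\delta,C)/\ell_X(\delta)$ and $T_k=k\,\ell_X(\delta)/r$.
Theorem \ref{thm:count}, applied to $k\delta$ and $T=(1-r)T_k$, gives
\[
 \bigl|\{\mu\in N_X(T_k): i(\mu,C)\ge r\kappa T_k\}\bigr|\ge|N_X((1-r)T_k)| .
\]
Divide by $T_k^n$ and let $k\to\infty$. The right side tends to $(1-r)^n\Vol(B_X)$.
The upper limit of the left side is at most the volume of the compact set
\[
 \{\mu\in B_X: i(\mu,C)\ge r\kappa\}.
\]
Multicurves are dense in $\proj\ML_g$, so we can let $\kappa$ increase to $K_X(C)$.
These compact sets then decrease to the one in the Theorem.
\qed

\head{Proof of Theorem \ref{thm:mean}.}
For the lower bound, integrate Theorem \ref{thm:vol} over $0<r<1$.
For the upper bound, note that $i(\mu,C)\le K_X(C)\,\ell_X(\mu)$, and that by homogeneity the mean of $\ell_X$ over $B_X$ is
$n/(n+1)$.
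\qed

\head{Proof of Corollary \ref{cor:rate}.}
By \cite[Corollary 1.5]{MT}, with $s=\sys(X)$,
\begin{equation}
\label{eq:self}
 i(\Sbar_X,\Sbar_X)\asymp\frac{1}{s\Log(1/s)} .
\end{equation}
Together with (\ref{eq:main}), this gives the first estimate. The second follows because $s\Log(1/s)$ is increasing in $s$,
while $\sys(Y)/K\le s\ll1$ and $K\ge1$.
\qed

\head{Proof of Corollary \ref{cor:rough}.}
Since $B_X\subset K(X,Y)B_Y$, we have $K_X(C)\le K(X,Y)K_Y(C)$ for all $C$.
Theorem \ref{thm:mean} then gives the upper bound in
\[
 K(X,Y)/n\;\le\; K(\Sbar_Y,\Sbar_X)\;\le\; nK(X,Y).
\]
The lower bound comes from taking $C=L_Y$, for which $i(\Sbar_Y,L_Y)=n/(n+1)$.
Now exchange $X$ and $Y$, multiply, and take logarithms.
\qed

\head{Remark.}
The same proofs apply to $\Ext_X^{1/2}$ in place of $\ell_X$, where $\Ext_X$ is extremal length.
Indeed this function is the supremum of $i(\nu,\cdot)$ over $\Ext_X(\nu)\le1$ \cite{GM}, so its degree is subadditive by
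Lemma \ref{lem:deg}. Let $A_X$ be the mean of $\mu$ over $\{\Ext_X\le1\}$ with respect to $dV$.
Two applications of Theorem \ref{thm:mean}, and Kerckhoff's formula $e^{2d(X,Y)}=\sup\Ext_Y/\Ext_X$ for the Teichm\"uller
metric \cite{Ke1}, give
\[
 (n+1)^{-2}e^{d(X,Y)}\le i(A_X,A_Y)\le e^{d(X,Y)} .
\]
Compare Question 3 of \cite{MT}.

\section{Analyticity}
\label{sec:an}

Here we show that $\sigma$ is a proper analytic embedding, and prove Theorem \ref{thm:metric}.

\head{A Banach space of currents.}
Fix $Y\in\cT_g$, and let $P=\{\mu\in\ML_g:\ell_Y(\mu)=1\}$. In polar coordinates $dV=r^{n-1}\,dr\,d\theta$,
where $\theta$ is a finite measure of full support on the compact space $P$.

Let $\cB$ be the Banach space of signed currents $\xi$ such that $|\xi|\le cS_Y$ for some $c$, with norm the least such $c$.
The intersection form is bounded on $\cB$, since $|i(\xi,\xi')|\le i(|\xi|,|\xi'|)$.
Define a bounded linear map $J:C^0(P)\to\cB$ by
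\[
 J(f)=\frac{1}{n+1}\int_P f(\mu)\,\mu\,d\theta(\mu).
\]
Integration along rays gives
\begin{equation}
\label{eq:SJ}
 S_X=J(\ell_X^{-n-1}).
\end{equation}
In particular, a change of $Y$ only replaces the norm on $\cB$ by an equivalent one.

\begin{lemma}
\label{lem:order}
We have $J(f)\ge0$ if and only if $f\ge0$. In particular, $J$ is injective.
\end{lemma}

\head{Proof.}
Call $\mu\in P$ generic if it is minimal, filling and uniquely ergodic. Almost every $\mu$ is generic \cite{Ma}, \cite{Ve}.
If $\mu$ is generic and $\nu\in P$ satisfies $i(\mu,\nu)=0$, then $\nu=\mu$.

Clearly $f\ge0$ implies $J(f)\ge 0$. Suppose instead that $f<0$ on a compact set $Q\subset P$ with nonempty interior.
Let $Z$ be the set of geodesics in the universal cover which, for at least one $\nu\in Q$, cross no leaf of $\nu$.
This set is closed, because when $\nu_k\to\nu$, each leaf of $\nu$ is a limit of leaves of $\nu_k$.

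Every $\mu\in Q$ is supported in $Z$. Conversely, suppose a generic $\mu$ has a leaf in $Z$.
On the surface this leaf is dense in $\mu$, so $i(\mu,\nu)=0$ for some $\nu\in Q$, and hence $\mu\in Q$.
Therefore the restriction of $(n+1)J(f)$ to $Z$ is the nonzero negative measure $\int_Q f(\mu)\,\mu\,d\theta$.
\qed

\begin{lemma}
\label{lem:an}
The map $\cT_g\to C^0(P)$ given by $X\mapsto\ell_X$ is real--analytic.
\end{lemma}

\head{Proof.}
Quasifuchsian space $QF_g$ is a simply connected complex manifold containing $\cT_g$ as a maximal totally real
submanifold. The length of a closed curve $\gamma$ extends holomorphically to $QF_g$, as the logarithm of the multiplier of
$\gamma$. After division by $\ell_Y(\gamma)$, these extensions have positive real part and take the value $1$ at $Y$.
Holomorphic functions with these two properties form a compact family, and each is determined by its restriction to $\cT_g$.

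It follows that $\ell_X(\mu)$ extends to a member of this family for every $\mu\in P$, and that the extension depends
continuously on $\mu$. By Cauchy's formula, the resulting map $QF_g\to C^0(P,\cx)$ is holomorphic.
\qed

\begin{lemma}
\label{lem:K}
If $K(X_k,Y)$ is bounded, then $X_k$ stays in a compact subset of $\cT_g$.
\end{lemma}

\head{Proof.}
This is well known. The systole of $X_k$ is bounded below, so there are $\phi_k\in\Mod_g$ such that $\phi_kX_k$ stays in a
compact set. A fixed filling curve then has bounded length on $\phi_kY$. Hence $\phi_kY$ also stays in a compact set, and
$\phi_k$ takes only finitely many values.
\qed

\head{Proof that $\sigma$ is a proper analytic embedding.}
By Lemma \ref{lem:an} and (\ref{eq:SJ}), the map $X\mapsto S_X\in\cB$ is real--analytic.
So are $i(S_X,S_{X'})$ and $\sigma$. Properness follows from Corollary \ref{cor:rate} and Lemma \ref{lem:K}.

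We now use two facts from \cite[Theorems 3.1 and 5.1]{Th}: we have $K(X,X')>1$ whenever $X\neq X'$, and $\dot\ell$ takes both
signs on $P$ whenever $v\ne0$.
If $\sigma(X)=\sigma(X')$, then $\ell_X/\ell_{X'}$ is constant by Lemma \ref{lem:order}, so $X=X'$.
If $d\sigma(v)=0$, then the derivative of $S_X$ along $v$ is a multiple of $S_X$.
By the same Lemma $\dot\ell/\ell_X$ is constant, so $v=0$.
\qed

\head{Proof of Theorem \ref{thm:metric}.}
We have $cS_Y-S_X=J(c-\ell_X^{-n-1})$, and the maximum of $1/\ell_X$ on $P$ is $K(X,Y)$.
The first statement therefore follows from Lemma \ref{lem:order}.

The form $\|v\|^2$ is invariant by construction, analytic by Lemma \ref{lem:an}, and positive definite because
$\dot\ell\ne0$ for $v\ne0$. To prove completeness, we compare it with the Fisher metric of the probability densities
\[
 p_X=e^{-\ell_X}/(n!\,\Vol(B_X))
\]
on $\ML_g$. Under $p_X$, the length $\ell_X(\mu)$ has mean $n$ and is independent of $[\mu]$, while $[\mu]$ has the same law as
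for a random point of $B_X$. Since $\dot p=-(\dot\ell-E\dot\ell)\,p_X$, where $E$ denotes expectation, we get
\[
 \|\dot p\|_{L^1}\le 2E|\dot\ell|=2n\,E|\dot\ell/\ell_X|\le 2n\|v\| .
\]

Now let $X_k$ be a Cauchy sequence. Then $p_{X_k}$ converges in $L^1$. So there is an $M$ such that every $p_{X_k}$ gives mass
less than $2^{-n}/(e\,n!)$ to the set $\{\ell_Y\ge M\}$.
By Theorem \ref{thm:vol}, $p_{X_k}$ gives at least this mass to $\{\ell_Y\ge K(X_k,Y)/2\}$.
Thus $K(X_k,Y)<2M$, and $X_k$ converges by Lemma \ref{lem:K}.
\qed

\section{Lengths on pinched surfaces}
\label{sec:L}

This section refines the length estimates of \cite[\S6]{MT}, which go back to Mirzakhani.
As a first application, we show that the bounds of \S\ref{sec:vol} are sharp.

\head{Coordinates.}
Fix a pants decomposition $\alpha_1,\dots,\alpha_{3g-3}$, with compatible Dehn and Fenchel--Nielsen coordinates as in
\cite[\S4, \S5]{MT}. The Dehn coordinates of $\mu$ are its intersection numbers $m_i=i(\mu,\alpha_i)$ and its twists $t_i$.
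They identify the open set of full measure where all $m_i>0$ with $(\reals_+\times\reals)^{3g-3}$, and they carry $dV$ to a
multiple of Lebesgue measure. We work on this set.

Let $X(w)$ be the surface with zero twists on which $\alpha_i$ has length $\ell_i=e^{-w_i}$.
On $X(w)$ the seams of adjacent pairs of pants line up. Define
\begin{align*}
 h(m,u)&=2m\log\bigl(4\cosh(u/2m)\bigr),\\
 \psi(m)&=(\log 2)\sum(m_i-m_j-m_k)_+,\\
 \Lambda(w,\mu)&=\psi(m)+\sum_i\bigl(2w_im_i+h(m_i,\ell_it_i)\bigr).
\end{align*}
The sum in $\psi$ has one term for each of the three cuffs $\alpha_i$ of each pair of pants; the other two cuffs are $\alpha_j$ and
$\alpha_k$. Two cuffs may have the same index.

\begin{theorem}
\label{thm:L}
Let $R=\ell_{X(w)}(\mu)-\Lambda(w,\mu)$. If $\epsilon=\max\ell_i$ is small enough, then
\[
 |R|+\sum_j|\partial R/\partial w_j|\ll\epsilon\sum_i m_i .
\]
\end{theorem}

\head{Proof.}
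The function $R$ and its derivatives are homogeneous in $\mu$, and continuous by Lemma \ref{lem:an}.
So we may assume $\mu$ is a multicurve. Let $U\subset\cx^{3g-3}$ be the polydisk of radius $1/2$ about $w$.
On $U$ we have $|\ell_i|<2\epsilon$ and $|\arg\ell_i|<1/2$.
By Cauchy's estimate, it suffices to extend $R$ holomorphically to $U$ with $R=O(\epsilon\sum m_i)$.

{\em Orthogeodesics.} Consider a pair of pants with cuffs of lengths $\ell_i,\ell_j,\ell_k$.
Let $d$ be the length of the seam joining the first two cuffs, and $d'$ the length of the simple orthogeodesic from the first cuff
to itself. Let $p$ be the distance along the first cuff from the foot of the seam to either foot of this orthogeodesic.
The formulas for right--angled hexagons and pentagons \cite[Ch.~2]{Bu} read
\begin{gather*}
 \cosh d=\frac{\cosh(\ell_k/2)+\cosh(\ell_i/2)\cosh(\ell_j/2)}{\sinh(\ell_i/2)\sinh(\ell_j/2)},\\
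 \cosh(d'/2)=\sinh d\,\sinh(\ell_j/2),\qquad \sinh p\,\sinh(d'/2)=\cosh(\ell_j/2).
\end{gather*}
So $d$, $d'$ and $p$ extend holomorphically to $U$, with
\[
 d=w_i+w_j+2\log4+O(\epsilon^2),\quad d'=2w_i+3\log4+O(\epsilon^2),\quad p=O(\epsilon).
\]

{\em Polygonal representatives.} Each component of $\mu$ is homotopic to a closed path made of steps of the following kind.
In step $a$, the path follows a simple orthogeodesic of length $d_a$, moves a signed distance $s_a$ along a cuff, and leaves on
the other side of that cuff.

In a pair of pants, the arcs of $\mu$ have $m_i$ endpoints on the cuff $\alpha_i$, and $(m_i-m_j-m_k)_+/2$ of these arcs join this
cuff to itself. Summing over all components, with multiplicity, we get
\begin{equation}
\label{eq:sumd}
 \sum d_a=\psi(m)+\sum m_i(2w_i+2\log4)+O\Bigl(\epsilon\sum m_i\Bigr).
\end{equation}

There are $m_i$ segments along $\alpha_i$. Since the seams line up, each has signed length $q\ell_i/2$ plus at most two terms of
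the form $\pm p$, where $q$ is an integer independent of $w$.
The multicurve with zero twists is assembled from finitely many types of arcs, and has $q=O(1)$.
Twisting by $t_i$ adds $t_i/m_i+O(1)$ full turns to each strand. Hence, throughout $U$,
\[
 \pm s_a=\ell_it_i/m_i+O(\epsilon).
\]
In particular $s_a/2$ lies in a small neighborhood of the double sector $|\arg(\pm z)|\le1/2$.
There $\tanh z$ is bounded and $\log\cosh z$ is holomorphic. Thus $\tau_a=\tanh(s_a/2)=O(1)$, and
\begin{equation}
\label{eq:sums}
 \sum\log\cosh(s_a/2)=\sum m_i\log\cosh(\ell_it_i/2m_i)+O\Bigl(\epsilon\sum m_i\Bigr).
\end{equation}

{\em Holonomy.} The holonomy of a component is the product, over its steps, of the matrices
\[
 \Mat{e^{d_a/2}&0\\0&e^{-d_a/2}}
 \Mat{\cosh\frac{s_a}2&\sinh\frac{s_a}2\\ \sinh\frac{s_a}2&\cosh\frac{s_a}2}.
\]
This matrix sends the vector $(1,z)$ to
\[
 e^{d_a/2}\cosh(s_a/2)\,(1+\tau_az)\cdot\Bigl(1,\;e^{-d_a}\frac{\tau_a+z}{1+\tau_az}\Bigr).
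\]
As $e^{-d_a}=O(\epsilon^2)$, it maps the disk $|z|\le\epsilon$ into the disk $|z|\le\epsilon/2$.
So the product has a unique fixed point in this disk, which is attracting and varies holomorphically over $U$.
Apply the factors to it in turn, and let $z_a$ be the point to which factor $a$ is applied.
For real parameters, the length of the component is twice the logarithm of the corresponding eigenvalue, that is,
\[
 \sum_a\bigl(d_a+2\log\cosh(s_a/2)+2\log(1+\tau_az_a)\bigr).
\]
This expression is holomorphic on $U$, and $\log(1+\tau_az_a)=O(\epsilon)$.
Summing over components and using (\ref{eq:sumd}) and (\ref{eq:sums}) completes the proof.
\qed

\head{Rescaling.}
Put
\[
 x_i=2w_im_i,\qquad u_i=\ell_it_i,\qquad \rho=\sum(x_i+|u_i|).
\]
Since $|u|\le h(m,u)\le|u|+3m$, we have $\Lambda\ge\rho$, and
\begin{equation}
\label{eq:rho}
 \text{both $\Lambda$ and $\ell_{X(w)}$ equal }\ \rho\,\bigl(1+O(1/\min w_i)\bigr).
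\end{equation}

\head{Proof of sharpness.}
Let $X=X(w)$ with $\min w_i\to\infty$. By (\ref{eq:rho}), in the coordinates $(x,u)$ the ball $B_X$ converges to $\{\rho\le1\}$.
The part of this region where $x_i\ge r$ is a translate of $\{\rho\le1-r\}$.
So for $C=\alpha_i$, equality holds asymptotically in Theorem \ref{thm:vol}, and
\begin{equation}
\label{eq:alpha}
 K_X(\alpha_i)\sim\frac{1}{2w_i},\qquad i(\Sbar_X,\alpha_i)\sim\frac{1}{2(n+1)w_i}.
\end{equation}
For fixed $X$ the ratio $i(\Sbar_X,C)/K_X(C)$ is continuous on $\proj\cC_g$, and $[\alpha_i]$ is a limit of points $[L_Y]$.
Hence the lower constant in (\ref{eq:main}) is sharp. The upper constant is attained when $X=Y$.
This finishes the proofs of Theorems \ref{thm:main} and \ref{thm:vol}.

In Corollary \ref{cor:rate}, the upper rate occurs when $X$ ranges over $\Mod_g\cdot Y$.
For the lower rate, take all $w_i=W\to\infty$. With constants depending on $Y$, we have
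$\ell_Y\asymp\sum(m_i+|t_i|)$, and so $K(X,Y)\asymp e^W=1/\sys(X)$.
\qed

\section{The Hessian}
\label{sec:hess}

We now prove Theorem \ref{thm:hess}. The surface $X$ will have two extremely short curves $\alpha_1$ and $\alpha_2$, whose collars
contain almost all the crossings between two random laminations. We will find a deformation of $X$ that nearly rescales $\Sbar_X$
in the first collar and leaves it unchanged in the second. To do this we vary the length of $\alpha_1$ together with that of an
adjacent curve $\alpha_3$, which acts on the first collar through the term $\psi$.

\head{Gram matrices.}
Since $i(\sigma,\sigma)=1$, we have
\[
 i(\sigma(X),\sigma(Y))=1-\tfrac12\,i\bigl(\sigma(Y)-\sigma(X),\,\sigma(Y)-\sigma(X)\bigr).
\]
So $Y=X$ is a critical point, and the Hessian in a direction $v\ne0$ is $-i(\dot\sigma,\dot\sigma)$.
As $i(\sigma,\dot\sigma)=0$, the number $i(\dot\sigma,\dot\sigma)$ is the Gram determinant of $\sigma$ and $\dot\sigma$.
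Its sign can be computed in any basis for the plane they span.

Let $\mu$ and $\mu'$ be independent random laminations with density proportional to $e^{-\ell_X}$.
Integration along rays gives $\int\mu\,e^{-\ell_X(\mu)}\,dV=(n+1)!\,S_X$.
So for any constant $b$, the plane is spanned by $E(\mu)$ and $E(F\mu)$, where $F=b-\dot\ell(\mu)$.
Writing $F'=F(\mu')$, we need the sign of the determinant of
\[
 \Gamma=E\left[i(\mu,\mu')\Mat{1&F'\\F&FF'}\right].
\]

\head{A single collar.}
Let $(x,u)$ and $(x',u')$ be independent points of $\reals_+\times\reals$, each with density $\frac12e^{-x-|u|}$. Define
\[
 [f,f^*]=E\bigl(|xu'-x'u|\,f(x,u)\,f^*(x',u')\bigr).
\]
We will encounter two functions of mean zero,
\[
 f_1=|u|-1\quad\text{and}\quad f_2=x^2+4|u|-6 .
\]

\begin{lemma}
\label{lem:collar}
We have $[1,1][f_1,f_1]<[1,f_1]^2$ and $2[1,1][f_2,f_2]>[1,f_2]^2$.
\end{lemma}

\head{Proof.}
Write $(x,u)=r(y,\pm(1-y))$ with $0<y<1$. For $f$ even in $u$, let $\bar f(y)=\frac12\int_0^\infty f\,r^2e^{-r}\,dr$.
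The quantity $|xu'-x'u|/(rr')$ is $|y-y'|$ when the two signs agree, and $y+y'-2yy'$ when they differ. Therefore
\[
 [f,f^*]=4\int_0^1\!\!\int_0^1\bigl(\max(y,y')-yy'\bigr)\,\bar f(y)\,\bar f^*(y')\,dy\,dy' .
\]
The kernel is positive, and we have
\[
 \bar1=1,\qquad \bar f_1=2-3y,\qquad \bar f_2=3+12(y-\tfrac12)^2 .
\]

The function $f=(1-2f_1)/3$ has $\bar f=2y-1$, and $[f,f]=4(-\frac1{30}-\frac1{36})<0$.
Since $[1,1]>0$, the form is indefinite on the span of $1$ and $f_1$. This is the first inequality.

Since $3<\bar f_2<6$ almost everywhere, we have $[f_2,f_2]>3[1,f_2]$ and $6[1,1]>[1,f_2]>0$.
Multiplying these gives the second.
\qed

\head{The surface.}
Choose a pants decomposition in which $\alpha_1$ bounds a one--holed torus containing $\alpha_3$. Let $X=X(w)$, where
\[
 w_1=w_2=W\quad\text{and}\quad w_j=\sqrt W\ \text{ for } j\ge3 .
\]
We let $W\to\infty$, so that $\epsilon=e^{-\sqrt W}$ decays faster than any power of $W$.
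We will take $v=\sum v_j\,\partial/\partial w_j$ with $v_j=O(W^2)$, and $b=O(W^2)$. Note that
\begin{equation}
\label{eq:dL}
 \partial\Lambda/\partial w_j=2m_j-u_j\,\partial_uh(m_j,u_j)=2m_j-u_j\tanh(u_j/2m_j).
\end{equation}
This is $O(\rho)$, and it tends to $-|u_j|$ for fixed $(x,u)$. In particular $F=O(W^2(1+\rho))$.

The intersection formula of \cite[Theorem 1.4]{MT} states that
\begin{equation}
\label{eq:MTi}
 i(\mu,\mu')=\sum_j|m_jt_j'-m_j't_j|+O\Bigl(\sum_{j,k}m_jm_k'\Bigr).
\end{equation}
With $I_j=|x_ju_j'-x_j'u_j|$, it gives
\[
 2We^{-W}i(\mu,\mu')=I_1+I_2+O\bigl(We^{\sqrt W-W}\rho\rho'\bigr).
\]
By Theorem \ref{thm:L} and (\ref{eq:rho}), we also have
\[
 |e^{-\ell_X}-e^{-\Lambda}|\ll\epsilon\rho\,e^{-\rho/2}\quad\text{and}\quad|\dot\ell-\dot\Lambda|\ll W^2\epsilon\rho .
\]
The integral of $e^{-\Lambda}$ in the coordinates $(x,u)$ is comparable to $1$.
So each of these three errors contributes $o(1)$ to the entries of $2We^{-W}\Gamma$. We conclude that
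\begin{equation}
\label{eq:model}
 2We^{-W}\Gamma=E\left[(I_1+I_2)\Mat{1&F'\\F&FF'}\right]+o(1),
\end{equation}
where, here and from now on, $F=b-\dot\Lambda$ and the density is proportional to $e^{-\Lambda}$.

This density is $O(e^{-\rho})$, and it converges pointwise to $\prod\frac12e^{-x_j-|u_j|}$.
So the collars become independent in the limit. The next Lemma measures the small influence of $\alpha_3$ on the first collar.

\begin{lemma}
\label{lem:cond}
The conditional expectation of $\partial\Lambda/\partial w_3$, given $(x_j,u_j)$ for all $j\ne3$, has the form $b_W+\Delta(x_1)$,
where $b_W=O(1)$ is a constant,
\[
 W^2\Delta(x_1)\to\frac{\log2}{8}\,x_1^2,\quad\text{and}\quad W^2|\Delta(x_1)|\ll e^{x_1/2}.
\]
\end{lemma}

\head{Proof.}
Integration by parts in $u_3$ shows that $u_3\,\partial_uh(m_3,u_3)$ has conditional mean $1$.
By (\ref{eq:dL}), it remains to find the conditional mean of $2m_3$.

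Let $\pi(m)$ be the probability density on $\reals_+$ proportional to $e^{-2w_3m}\int e^{-h(m,u)}\,du$, and let $\bar m$ be its
mean. From $|u|\le h\le|u|+3m$ we get
\[
 2w_3\,e^{-(2w_3+3)m}\le\pi(m)\le(2w_3+3)\,e^{-2w_3m},\qquad \bar m\sim\frac1{2w_3}.
\]
The only term of $\psi$ that depends on $m_3$ is $(\log2)(m_1-2m_3)_+$.
So the conditional density of $m_3$ is proportional to $(1-\chi)\pi$, where
\[
 \chi(m)=1-2^{-(m_1-2m)_+}.
\]
We can therefore take $b_W=2\bar m-1$ and
\[
 \Delta=\frac{2\int_0^{m_1/2}(\bar m-m)\,\chi(m)\,\pi(m)\,dm}{\int_0^\infty(1-\chi(m))\,\pi(m)\,dm}.
\]
The denominator lies between $2^{-m_1}$ and $1$.

Recall that $m_1=x_1/(2W)$. For fixed $x_1$ we have $w_3m_1\to0$. So, uniformly for $0<m<m_1/2$, we have
$(\bar m-m)\pi(m)\to1$ and $\chi(m)\sim(m_1-2m)\log2$.
Thus $\Delta\sim(\log2)\,m_1^2/2$, which gives the stated limit.
For all $x_1$, the same formula gives $|\Delta|\ll2^{m_1}(1+w_3m_1)\,m_1^2$, which implies the stated bound.
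\qed

\head{Proof of Theorem \ref{thm:hess}.}
First take $v=\partial/\partial w_1+\partial/\partial w_2$ and $b=-2$.
Then $F=O(1+\rho)$ and $F\to f_1(x_1,u_1)+f_1(x_2,u_2)$.
Since $f_1$ has mean zero, dominated convergence in (\ref{eq:model}) gives
\[
 2We^{-W}\Gamma\to2\Mat{{[1,1]}&{[1,f_1]}\\{[1,f_1]}&{[f_1,f_1]}}.
\]
By Lemma \ref{lem:collar}, $\det\Gamma<0$ for large $W$. So the Hessian is positive in this direction.

Next take
\[
 v=4\frac{\partial}{\partial w_1}-\frac{8W^2}{\log2}\,\frac{\partial}{\partial w_3}
 \quad\text{and}\quad b=-6-\frac{8W^2}{\log2}\,b_W .
\]
The laminations $\mu$ and $\mu'$ are independent, and $I_1+I_2$ does not involve their coordinates of index $3$.
So in (\ref{eq:model}) we may replace $F$ and $F'$ by their conditional expectations given the other coordinates.
By (\ref{eq:dL}) and Lemma \ref{lem:cond}, the conditional expectation of $F$ is $O(e^{\rho/2})$ and tends to $f_2(x_1,u_1)$.
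Dominated convergence applies again. Since $f_2$ has mean zero, $I_2$ contributes only to the first entry of the limit, and
\[
 2We^{-W}\Gamma\to\Mat{2[1,1]&{[1,f_2]}\\{[1,f_2]}&{[f_2,f_2]}}.
\]
By Lemma \ref{lem:collar}, $\det\Gamma>0$ for large $W$. So the Hessian is negative in this direction.
Moving $Y$ slightly from $X$ along $v$ gives $i(\sigma(X),\sigma(Y))<1$.
\qed

\head{Remark.}
The inequality $i(\sigma(X),\sigma(Y))\ge1$ fails only by a bounded factor.
Suppose $s=\sys(X)\le s'=\sys(Y)$, and let $\alpha$ be a shortest geodesic on $X$.
A Bers pants decomposition of $Y$ and its shortest transversals have length $O(\Log(1/s'))$, and $\alpha$ crosses one of these
curves. Applying Theorem \ref{thm:mean} twice gives
\[
 i(\Sbar_X,\Sbar_Y)\gg i(\alpha,\Sbar_Y)/s\gg1/(s\Log(1/s')).
\]
By (\ref{eq:self}), it follows that
\[
 i(\sigma(X),\sigma(Y))^2\gg\frac{s'\Log(1/s)}{s\Log(1/s')}\ge1 .
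\]

\section{The two boundaries}
\label{sec:pml}

We finish with the joint limits of $\lambda$ and $\sigma$.
Both maps are proper and have constant self--intersection. So as $X\to\infty$, all their accumulation points in $\proj\cC_g$
lie in $\proj\ML_g$.

\head{Proof of Theorem \ref{thm:pml}.}
As $X\to\infty$, both $L_X$ and $\Sbar_X$ tend to infinity in $\cC_g$, while $i(L_X,\Sbar_X)=n/(n+1)$.
Thus every joint limit satisfies $i(\mu,\nu)=0$.

Conversely, suppose $i(\mu,\nu)=0$, so that $\mu+\nu$ is a lamination.
By a theorem of Lenzhen and Masur, the ergodic measures on a minimal lamination are simultaneous projective limits of disjoint
simple closed curves \cite[Theorem C]{LM}; see also \cite[\S2]{JT}.
Apply this in the subsurface filled by each component of $\mu+\nu$ that is not a closed curve.
We find that $(\mu,\nu)$ is a limit of pairs supported on a common pants decomposition.
The set of joint limits is closed, so we may assume
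\[
 \mu=\sum a_i\alpha_i\quad\text{and}\quad\nu=\sum b_i\alpha_i,
\]
where $(\alpha_i)$ is a pants decomposition, $a_i>0$, and the $b_i$ are positive integers.

Let $\phi=\prod\tw_{\alpha_i}^{b_i}$ be the corresponding product of Dehn twists.
For a simple closed curve $\gamma$, we have $\phi^{-k}(\gamma)/k\to\sum b_i\,i(\gamma,\alpha_i)\,\alpha_i$ in $\ML_g$ \cite{FLP}.
Hence every current $C$ satisfies
\[
 i(\phi^kC,\gamma)/k\to\sum b_i\,i(C,\alpha_i)\,i(\alpha_i,\gamma).
\]
A lamination is determined by its intersection numbers with simple curves.
So for any $X$, the sequence $\phi^kX$ has joint limit
\[
 \Bigl(\Bigl[\sum b_i\,\ell_X(\alpha_i)\,\alpha_i\Bigr],\ \Bigl[\sum b_i\,i(\Sbar_X,\alpha_i)\,\alpha_i\Bigr]\Bigr).
\]
Take $X=X(w)$ with $\ell_i=\eta\,a_i/b_i$. The first entry is then $[\mu]$.
As $\eta\to0$ we have $w_i/w_j\to1$, so the second entry tends to $[\nu]$ by (\ref{eq:alpha}).
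Hence $([\mu],[\nu])$ is a joint limit.
\qed

\end{document}
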